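\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\rm a}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Car}{{\rm C}}
\newcommand{\val}{{\rm val}}

\begin{document}
\title[Rational points of linear groups in positive characteristic]{Logarithmic differentials and rational points of linear algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every function field of dimension at least two over an algebraically closed field of characteristic $p>0$, we construct a smooth connected linear algebraic group which has Zariski dense rational points but is not unirational, and whose group of $R$-equivalence classes is not finitely generated. The group is built from Milnor's ${\rm K}_2$ modulo $p$, and its points come from isogenies of elliptic curves.
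\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background on rational points of linear groups}
Let $G$ be a smooth connected linear algebraic group over an infinite field $L$. Two points of $G(L)$ are \emph{$R$-equivalent} if they can be joined by a chain of rational curves defined over $L$. The equivalence classes form a group $G(L)/R$, which measures how much of $G(L)$ is left unexplained by rational curves.

In characteristic zero $G$ is unirational, and over many fields $G(L)/R$ is known to be finite. Colliot-Th\'el\`ene and Sansuc \cite{CTS} proved finiteness for tori over finitely generated fields, and Gille \cite{Gil} for reductive groups over number fields. Colliot-Th\'el\`ene, Gille and Parimala \cite{CGP} proved it for connected linear groups over function fields of complex surfaces, with a restriction on factors of type ${\rm E}_8$.

\subsection*{In positive characteristic}
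Over an imperfect field a linear group need not be unirational. The classical examples over function fields have very few points: Oesterl\'e \cite{Oes} proved that a wound unipotent group of dimension less than $p-1$ over a global function field has only finitely many. He asked whether, over such a field, a wound unipotent group with infinitely many points must contain a nontrivial unirational subgroup. For the structure of unirational groups over imperfect fields see Rosengarten \cite{Ros}.

This suggests two questions for a linear group $G$ over a function field $L$. If $G(L)$ is Zariski dense, is $G$ unirational? Is $G(L)/R$ finite, or at least finitely generated? We show that both answers are negative for function fields of dimension at least two over an algebraically closed field.

\begin{thm-no-num}
Let $p$ be a prime and $K_0=\overline{\FF}_p(x,y)$. There exist a smooth connected commutative unipotent group $U$ over $K_0$, killed by $p$, and a homomorphism $\sigma:U\to\Ga$ such that for every separable field extension $L/K_0$:
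\begin{enumerate}
\item $U(L)$ is Zariski dense in $U_L$, and $\sigma(U(L))$ is infinite;
\item if $Y$ is a smooth, proper, geometrically connected $L$-variety, then $\sigma\circ g$ is constant for every rational map $g:Y\dashrightarrow U_L$.
\end{enumerate}
In particular $U_L$ is not unirational and $U(L)/R$ is not finitely generated.
\end{thm-no-num}

The extension $L/K_0$ need not be algebraic. Every field $L\supset\overline{\FF}_p$ with $[L:L^p]\geq p^2$ is separable over a copy of $K_0$: take for $x,y$ any two $p$-independent elements. This includes all the function fields mentioned above. In particular, the finiteness theorem of \cite{CGP} does not extend to all smooth connected linear groups in any positive characteristic.

\subsection*{Mod $p$ coefficients and elliptic curves}
Our starting point is the theory of mod $p$ cohomological invariants of Totaro \cite{Tot} and of Di Lorenzo and Pirisi \cite{DLP}. Its coefficient groups ${\rm K}^n_p$ and ${\rm H}^{n+1}_p$ are the kernel and the cokernel of an additive operator on differential forms. Over the function field $K$ of a surface, this presents ${\rm K}^2_p(K)=\Omega^2_{K,\log}$ as the group of points of a unipotent group. We add one variable $z$ and one equation,
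\[
\Car^e(f\alpha)=z^p\,\dd x\wedge\omega ,\qquad \alpha\in \Omega^2_{K,\log}.
\]
Here $\Car$ is the Cartier operator, the surface is $\mathbb{A}^1\times E$ for an ordinary elliptic curve $E$ with invariant differential $\omega$, and $f$ is a polynomial in the coordinate $x$.

The left hand side has at most simple poles, and this prevents $z$ from varying along a rational curve. On the other hand, for a suitable $f$ every separable isogeny $E\to E'$ gives a solution, in which $z$ is the value of a nonconstant modular function at $E'$. The idea of obtaining infinitely many classes from the isogenies in a family of elliptic curves comes from the theory of algebraic cycles, notably the work of Schoen \cite{Sch}, Mildenhall \cite{Mil} and Spiess \cite{Spi}.

We do not reach the cases one would most like to settle. The construction needs infinitely many constants, so it gives no counterexample over finitely generated fields and does not address Oesterl\'e's original question. It also gives no information on the finiteness of $G(L)/R$ for reductive groups, or more generally for unirational ones.

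\subsection*{Content of the paper}
In Section \ref{sec:cartier} we collect the formulas we need for the Cartier operator.

In Section \ref{sec:group} we define a group by explicit equations and prove that its coordinate $z$ is constant on smooth proper varieties.

Section \ref{sec:elliptic} contains the computations on elliptic curves, with characteristic two treated separately.

In Section \ref{sec:points} we turn isogenies into rational points and prove the main theorem.

\subsection*{Notation}
We write $\FF=\overline{\FF}_p$. We fix a power $q=p^e$ and a polynomial $f\in\FF_p[x]$ as follows:
\[
\begin{cases}
q=p,\quad f=(x^2-1)^{(p+1)/2} & \mbox{if } p>2,\\
q=4,\quad f=x^5+x^3 & \mbox{if } p=2.
\end{cases}
\]
In both cases
\begin{equation}\label{eq:shape}
f=x^{q+1}+(\mbox{terms of degree at most } q-1).
\end{equation}
Standard facts on elliptic curves can be found in \cite{Sil}.

\section{The Cartier operator}\label{sec:cartier}

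Let $M/\FF$ be a function field with $p$-basis $x_1,\ldots,x_d$, and put $\theta=\frac{\dd x_1}{x_1}\wedge\ldots\wedge\frac{\dd x_d}{x_d}$. For each $r\geq1$, an element of $M$ can be written uniquely as $\sum_I a_I^{p^r}x^I$, where $a_I\in M$ and $I\in\{0,\ldots,p^r-1\}^d$. The iterates of the Cartier operator on $\Omega^d_M$ are given by
\begin{equation}\label{eq:cartier}
\Car^r\Big(\sum_I a_I^{p^r}x^I\,\theta\Big)=a_0\,\theta .
\end{equation}
We use the following standard properties \cite{Car}, \cite[Chapter 9]{GS}. The operator $\Car$ does not depend on the $p$-basis. It is additive, it satisfies $\Car(a^p\alpha)=a\,\Car(\alpha)$, and it commutes with pullback along finite separable extensions. It fixes every logarithmic form $\frac{\dd b_1}{b_1}\wedge\ldots\wedge\frac{\dd b_d}{b_d}$. When $d=1$, every form fixed by $\Car$ equals $\dd b/b$ for some $b\in M^*$.

Fix an ordinary elliptic curve $E/\FF$. The Cartier operator is nonzero on the line of regular differentials of $E$, so there is a regular differential $\omega\neq0$ with $\Car(\omega)=\omega$. Choose $y\in\FF(E)^*$ with $\omega=\dd y/y$. As $\dd y\neq 0$, the extension $\FF(E)/\FF(y)$ is finite and separable. Set
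\[
K=\FF(E)(x),\qquad K_0=\FF(x,y),\qquad \theta=\frac{\dd x}{x}\wedge\omega .
\]
Then $K/K_0$ is finite and separable, and $x,y$ is a $p$-basis of $K$.

By \eqref{eq:cartier}, for $a\in\FF(E)$ and $0\leq i\leq 2q-2$ we have
\begin{equation}\label{eq:product}
\Car^e(x^ia\,\dd x\wedge\omega)=
\begin{cases}
\dd x\wedge\Car^e(a\,\omega) & \mbox{if } i=q-1,\\
0 & \mbox{otherwise.}
\end{cases}
\end{equation}

\begin{lm}\label{lm:symbol}
Let $u\in\FF(E)$ satisfy $\Car^e(f(u)\,\omega)=0$. Then the logarithmic form
\[
\alpha_u=\frac{\dd(x-u)}{x-u}\wedge\frac{\dd y}{y}\in\Omega^2_K
\]
satisfies $\Car^e(f(x)\,\alpha_u)=\dd x\wedge\Car^e(u\,\omega)$.
\end{lm}
\begin{proof}
As $\dd u\wedge\omega=0$, we have
\[
f(x)\,\alpha_u=\frac{(x-u)^{q-1}f(u)}{(x-u)^q}\,\dd x\wedge\omega+\frac{f(x)-f(u)}{x-u}\,\dd x\wedge\omega .
\]
By \eqref{eq:product}, the operator $\Car^e$ sends the first summand to
\[
(x-u)^{-1}\,\dd x\wedge\Car^e(f(u)\,\omega)=0.
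\]
By \eqref{eq:shape}, the quotient $(f(x)-f(u))/(x-u)$ is a polynomial of degree $q$ in $x$, and its coefficient of $x^{q-1}$ is $u$. Applying \eqref{eq:product} again gives the result.
\end{proof}

\section{A unipotent group with a rigid coordinate}\label{sec:group}

Every element of $\Omega^2_K$ can be written uniquely as
\[
\alpha(v)=\sum_{0\leq i,j<q}v_{i,j}^q\,x^iy^j\,\theta,\qquad v=(v_{i,j})\in K^{q^2}.
\]
Write $f=\sum_n f_nx^n$. As the $f_n$ lie in $\FF_p$, formula \eqref{eq:cartier} gives
\[
\Car(\alpha(v))=\sum_{0\leq i,j<q/p}v_{pi,pj}^{q/p}\,x^iy^j\,\theta,\qquad
\Car^e(f\alpha(v))=\ell(v)\,\theta,
\]
where $\ell$ is the linear form
\[
\ell(v)=\sum_{\substack{n\geq0,\ 0\leq i<q\\ q\mid n+i}}f_n\,x^{(n+i)/q}\,v_{i,0}.
\]

\begin{df}
Let $G$ be the closed subgroup scheme of $\mathbb{G}_{{\rm a},K}^{q^2+1}$, with coordinates $(v,z)$, defined by the additive equations
\begin{align}
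\sum_{0\leq i,j<q}v_{i,j}^q\,x^iy^j&=\sum_{0\leq i,j<q/p}v_{pi,pj}^{q/p}\,x^iy^j,\label{eq:G1}\\
\ell(v)&=x\,z^p.\label{eq:G2}
\end{align}
\end{df}

By construction,
\begin{equation}\label{eq:points}
G(K)=\big\{(\alpha,z)\in\Omega^2_K\times K\ \big|\ \Car(\alpha)=\alpha,\ \ \Car^e(f\alpha)=z^p\,\dd x\wedge\omega\big\}.
\end{equation}
For example, when $p=3$ the equations are
\[
\sum_{0\leq i,j\leq2}v_{i,j}^3\,x^iy^j=v_{0,0},\qquad v_{0,0}+x\,v_{1,0}+x^2v_{2,0}=x\,z^3 .
\]

\begin{prop}\label{prop:rigid}
Let $L/K$ be a separable field extension and let $Y$ be a smooth, proper, geometrically connected $L$-variety. If $(v,z)\in G(L(Y))$, then $z\in L$.
\end{prop}
\begin{proof}
Let $A$ be the local ring of $Y$ at a point of codimension one, with valuation $\val$ and uniformizer $\pi$. We make no assumption on its residue field, which may be inseparable over $L$. The nonzero elements of $K$ are units of $A$. We claim that
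\begin{equation}\label{eq:simple}
\val(v_{i,j})\geq-1\quad\mbox{for all } i,j.
\end{equation}

As $L/K$ is separable, $L'=L\otimes_KK^{1/q}$ is a field, with $L$-basis given by the elements $x^{i/q}y^{j/q}$ for $0\leq i,j<q$. The ring $A'=A\otimes_LL'$ is free over $A$ with the same basis. It is a local ring of the smooth variety $Y_{L'}$, hence a normal domain, and its fraction field is $L(Y)\otimes_LL'$. In this field consider
\[
\gamma=\sum_{0\leq i,j<q}v_{i,j}\,x^{i/q}y^{j/q}.
\]
Then $\gamma^q\in L(Y)$ is the left hand side of \eqref{eq:G1}.

Let $n=-\min_{i,j}\val(v_{i,j})$. To prove the claim we may assume $n\geq1$. One of the coordinates of $\pi^{n-1}\gamma$ does not belong to $A$, so $\pi^{n-1}\gamma\notin A'$. As $A'$ is normal, the $q$-th power of this element does not belong to $A$. Thus
\[
\val(\gamma^q)<-q(n-1).
\]
On the other hand, equation \eqref{eq:G1} gives $\val(\gamma^q)\geq-nq/p$. Hence $n(p-1)<p$, which forces $n=1$. This proves \eqref{eq:simple}.

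Now \eqref{eq:G2} gives $p\cdot\val(z)\geq-1$, so $\val(z)\geq0$. Since this holds at every point of codimension one, $z$ belongs to ${\rm H}^0(Y,\mathcal{O}_Y)=L$.
\end{proof}

\section{Some computations on elliptic curves}\label{sec:elliptic}

The goal of this section is the following statement.

\begin{prop}\label{prop:many}
There are infinitely many $s\in\FF$ for which there exists $u\in\FF(E)$ with
\[
\Car^e(f(u)\,\omega)=0,\qquad \Car^e(u\,\omega)=s\,\omega .
\]
\end{prop}

The function $u$ will be the pullback of a coordinate on a curve isogenous to $E$. We first recall why there are enough such curves.

\begin{lm}\label{lm:isogeny}
There are infinitely many isomorphism classes of elliptic curves $E'/\FF$ admitting a separable isogeny $E\to E'$.
\end{lm}
\begin{proof}
As $E$ is ordinary, $\mathcal{O}={\rm End}(E)$ is an order in an imaginary quadratic field. Let $N\neq p$ be a prime that is inert in this field and does not divide the conductor, so that $N\mathcal{O}$ is a prime ideal.

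Let $\phi,\psi:E\to E'$ be isogenies of degree $N$ with the same target. The endomorphism $\hat\phi\psi$ has norm $N^2$, so it equals $N\epsilon$ for some $\epsilon\in\mathcal{O}^*$. Then $\hat\phi\psi=\hat\phi\phi\epsilon$, and hence $\psi=\phi\epsilon$. Since $|\mathcal{O}^*|\leq6$, the quotients of $E$ by its $N+1$ subgroups of order $N$ fall into at least $(N+1)/6$ isomorphism classes. We conclude by letting $N$ grow.
\end{proof}

Let $\phi:E\to E'$ be a separable isogeny, and use it to regard $\FF(E')$ as a subfield of $\FF(E)$. This inclusion is compatible with the Cartier operator, and it identifies each nonzero regular differential of $E'$ with a nonzero scalar multiple of $\omega$. We prove Proposition \ref{prop:many} by computing on $E'$.

\subsection{Characteristic $p>2$}
Put $m=(p-1)/2$. After an affine change of coordinates, $E'$ has an equation
\[
w^2=P(u),\qquad P(u)=(u^2-1)(u-\lambda),\qquad \lambda\in\FF .
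\]
We have $1/w=P(u)^m/w^p$, so
\[
f(u)\frac{\dd u}{w}=\Big(\frac{u^2-1}{w}\Big)^p(u-\lambda)^m\,\dd u .
\]
As $m<p-1$, this form is killed by $\Car$. Hence $\Car(f(u)\,\omega)=0$.

Let $H(\lambda)$ and $h(\lambda)$ be the coefficients of $u^{p-1}$ and $u^{p-2}$, respectively, in $P(u)^m$. The polynomial $uP(u)^m$ has degree $3m+1<2p-1$, so
\[
\Car\Big(\frac{\dd u}{w}\Big)=H(\lambda)^{1/p}\frac{\dd u}{w},\qquad
\Car\Big(u\frac{\dd u}{w}\Big)=h(\lambda)^{1/p}\frac{\dd u}{w}.
\]
Write $\omega=c\,\dd u/w$ with $c\in\FF^*$. The equality $\Car(\omega)=\omega$ reads $c^{1/p}H(\lambda)^{1/p}=c$. Therefore $H(\lambda)\neq0$ and
\[
\Car(u\,\omega)=s\,\omega,\qquad s^p=\frac{h(\lambda)}{H(\lambda)}.
\]

Now regard $H$ and $h$ as polynomials in $\lambda$, and expand $P^m=(u^2-1)^m(u-\lambda)^m$. The leading term of $H$ is $(-1)^m\lambda^m$. The coefficient of $\lambda^m$ in $h$ vanishes because $(u^2-1)^m$ is even, and the coefficient of $\lambda^{m-1}$ is $(-1)^mm^2\neq0$. Thus $h/H$ is a nonconstant rational function.

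By Lemma \ref{lm:isogeny} infinitely many values of $\lambda$ occur as $\phi$ varies, and hence so do infinitely many values of $s$. This proves Proposition \ref{prop:many} for $p>2$.

\subsection{Characteristic $2$}
Choosing a point of order three, we can write $E'$ in Deuring normal form, $u^2+awu+u=w^3$. As $E'$ is ordinary we have $a\neq0$. With $t=aw+1$ and $b=a^{-3}$ the equation becomes
\[
u^2+tu=b\,(t+1)^3 .
\]
The form $\dd t/t=a\,\dd w/(aw+1)$ is regular, nonzero and fixed by $\Car$. Since $p=2$, it is equal to $\omega$. The equation gives
\[
u=t^{-1}u^2+b\,(t^2+t+1+t^{-1}),
\]
and $\Car(t^i\omega)=0$ when $i$ is odd. Hence
\begin{equation}\label{eq:two}
\Car(u\,\omega)=b^{1/2}(t+1)\,\omega,\qquad \Car^2(u\,\omega)=b^{1/4}\,\omega .
\end{equation}

Next, we have $f(u)=(u^2+u)^2u$ and $u^2+u=(t+1)u+b\,(t+1)^3$. Using \eqref{eq:two} twice, we get
\begin{align*}
\Car(f(u)\,\omega)&=b^{1/2}\big((t+1)^2u+b\,(t+1)^4\big)\,\omega,\\
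\Car^2(f(u)\,\omega)&=b^{1/4}\big(b^{1/2}(t+1)^2+b^{1/2}(t+1)^2\big)\,\omega=0 .
\end{align*}
So $u$ has the required properties with $s=b^{1/4}$. As $b$ determines $E'$, Lemma \ref{lm:isogeny} shows that infinitely many values of $s$ occur. This completes the proof of Proposition \ref{prop:many}.

\section{Rational points and $R$-equivalence}\label{sec:points}

\begin{prop}\label{prop:values}
The image of the homomorphism $z:G(K)\to K$ contains infinitely many elements of $\FF$.
\end{prop}
\begin{proof}
Let $u$ and $s$ be as in Proposition \ref{prop:many}. The form $\alpha_u$ is logarithmic, so $\Car(\alpha_u)=\alpha_u$. By Lemma \ref{lm:symbol} we have $\Car^e(f\alpha_u)=s\,\dd x\wedge\omega$. Thus $(\alpha_u,s^{1/p})$ belongs to $G(K)$ by \eqref{eq:points}.
\end{proof}

It remains to pass from $K$ to $K_0$, and to a subgroup in which the rational points are dense. Let $G'={\rm R}_{K/K_0}(G)$ be the Weil restriction. It is a closed subgroup scheme of a vector group over $K_0$, and $G'(K_0)=G(K)$. Choose a $K_0$-linear map $\rho:K\to K_0$ with $\rho(1)=1$, and let $\sigma$ be the composition
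\[
G'\xrightarrow{\ z\ }{\rm R}_{K/K_0}(\Ga)\xrightarrow{\ \rho\ }\Ga .
\]

Recall that the reduced Zariski closure of a set of rational points is geometrically reduced, and that the set remains dense in it after any extension of the base field. In particular, the closure of $G'(K_0)$ in $G'$ is a smooth subgroup.

\begin{df}
We define $U$ as the identity component of the Zariski closure of $G'(K_0)$ in $G'$. We still write $\sigma$ for the restriction of $\sigma$ to $U$.
\end{df}

\begin{thm}\label{thm:main}
The group $U$ is smooth, connected, commutative, unipotent and killed by $p$. For every separable field extension $L/K_0$ the following hold.
\begin{enumerate}
\item $U(L)$ is Zariski dense in $U_L$, and $\sigma(U(L))$ contains infinitely many elements of $\FF$.
\item If $Y$ is a smooth, proper, geometrically connected $L$-variety and $g\in U(L(Y))$, then $\sigma(g)\in L$.
\item $U_L$ is not unirational.
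\item $U(L)/R$ is not finitely generated.
\end{enumerate}
\end{thm}
\begin{proof}
The group $U$ is smooth and connected by construction. The other properties in the first sentence hold because $U$ is a subgroup of a vector group.

(1) The group $U$ is open in the closure of $G'(K_0)$, so $U(K_0)$ is dense in $U$, and hence in $U_L$. Moreover $U(K_0)$ has finite index in $G'(K_0)$. As $\rho$ is the identity on $\FF$, Proposition \ref{prop:values} shows that $\sigma(G'(K_0))\cap\FF$ is an infinite group. Its subgroup $\sigma(U(K_0))\cap\FF$ has finite index, so it is infinite as well.

(2) Write $L\otimes_{K_0}K=\prod_iL_i$, where the $L_i$ are fields. Each $L_i$ is separable over $K$ because $L$ is separable over $K_0$. We have
\[
U(L(Y))\subseteq G'(L(Y))=\prod_iG\big(L_i(Y_{L_i})\big).
\]
Proposition \ref{prop:rigid}, applied to each factor, shows that $z(g)$ belongs to $\prod_iL_i=L\otimes_{K_0}K$. Applying $\rho$ we get $\sigma(g)\in L$.

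(3) If there were a dominant rational map $\PP^n_L\dashrightarrow U_L$, then $\sigma$ would be constant by (2). This contradicts (1).

(4) By (2) with $Y=\PP^1_L$, the homomorphism $\sigma:U(L)\to L$ factors through $U(L)/R$. By (1) its image is an infinite $\FF_p$-vector space, which is not a finitely generated group.
\end{proof}

The fibers of $\sigma$ are torsors under the unipotent group scheme $\ker(\sigma)$. The last result shows that the locus where they are trivial is not constructible, even over an algebraically closed field of constants.

\begin{cor}
Let $\bfk\supsetneq\FF$ be an algebraically closed field. For $t\in\bfk$, let $U_t$ be the fiber $\sigma^{-1}(t)$ over $\bfk(x,y)$. Then $U_t$ has a rational point for infinitely many $t\in\FF$, and for no $t\in\bfk\smallsetminus\FF$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{thm:main}(1).

Suppose that $t$ is transcendental over $\FF$ and that $g\in U(\bfk(x,y))$ satisfies $\sigma(g)=t$. There are a finitely generated $\FF(t)$-subalgebra $B\subset\bfk$ and a nonzero polynomial $\delta\in B[x,y]$ such that the coordinates of $g$ lie in $B[x,y][\delta^{-1}]$. Choose a maximal ideal of $B$ modulo which $\delta$ is nonzero. Its residue field is finite over $\FF(t)$, so it is the function field of a smooth projective connected curve $D/\FF$.

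Reducing $g$ modulo this ideal gives a point $\overline g\in U(K_0(D_{K_0}))$ with $\sigma(\overline g)=t$. As $t$ is a nonconstant function on $D$, this contradicts Theorem \ref{thm:main}(2).
\end{proof}

\begin{rmk}
The points in Proposition \ref{prop:values} are defined over larger and larger finite fields of constants, since their coordinates $z$ are infinitely many distinct elements of $\FF$. This is why the argument does not apply to finitely generated fields.
\end{rmk}

\end{document}
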